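\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{wscon}{Weak Schanuel condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rb}{\overline{\R}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\md}{m.dim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\title[Power functions and a subgroup of finite rank]{The real field with power functions and an arbitrary multiplicative subgroup of finite rank}
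\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite rank subgroups of $\R_{>0}$ add no new open sets to the real field with power functions. The criterion is that the points of the group are dense in one explicit torus. It is proved under a weak Schanuel condition on the exponents, and for arbitrary countable fields of exponents when the group is in general position. Whenever it holds, we obtain a quantifier elimination result and NIP. The elements of the group need not be algebraic. Under Schanuel's conjecture it follows that every expansion of the real field by irrational power functions and a finite rank subgroup either defines $\Z$, or is NIP with o-minimal open core. We also give explicit exponents satisfying the Schanuel condition.
\end{abstract}

\maketitle

\section{Introduction}

Fix a subfield $K$ of $\R$. With $a^\lambda$ as scalar multiplication, $(\R_{>0},\cdot)$ is a linear space over $K$ and over $\Q$. For a tuple $a$ of positive reals put
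\[
\delta_K(a)=\td_K(a)+\md_K(a)-\md_\Q(a).
\]
Here $\td_K(a)$ is the transcendence degree of $K(a)$ over $K$, and $\md_K(a)$, $\md_\Q(a)$ are the dimensions of the two linear spans of $a$.

\begin{wscon}
The function $\delta_K$ is bounded from below.
\end{wscon}

\noindent The \emph{Schanuel condition} for an irrational number $\tau$, as used by Hieronymi \cite{H}, is the stronger statement $\delta_{\Q(\tau)}\geq 0$. Bays, Kirby and Wilkie \cite{BKW} proved it for all $\tau$ outside a countable set. Schanuel's conjecture implies the weak condition for every $K$ of finite transcendence degree.

Let $\Rb$ be the ordered field of real numbers and let $\cR_K=(\Rb,(x^\lambda)_{\lambda\in K})$. For $K=\Q(\tau)$, this structure has the same definable sets as $(\Rb,x^\tau)$. A \emph{$K$-torus} is a subgroup of $\R_{>0}^n$ given by equations $x_1^{\lambda_1}\cdots x_n^{\lambda_n}=1$ with $\lambda_i\in K$. We write $\Gamma^K$ for the $K$-linear span of a subgroup $\Gamma$ of $\R_{>0}$, and say that $\Gamma$ has \emph{finite rank} if $\Gamma^\Q$ is finite dimensional. Our main result is the following.

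\begin{thmA}
Let $K$ be a countable subfield of $\R$, and let $\Gamma$ be a subgroup of $\R_{>0}$ such that $\Gamma^K$ has finite dimension over $K$. Assume that
\begin{itemize}
\item[(a)] $K$ satisfies the weak Schanuel condition, or
\item[(b)] no element of $\Gamma^K\setminus\{1\}$ is definable without parameters in $\cR_K$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(1)] Every open set definable in $(\cR_K,\Gamma)$ is definable in $\cR_K$.
\item[(2)] For every $n$ and every $K$-torus $L\subseteq\R_{>0}^n$, the closure of $L\cap\Gamma^n$ in $\R_{>0}^n$ is a $K$-torus.
\end{itemize}
If $\Gamma$ has finite rank, $\gamma\in\Gamma^r$ is a maximal multiplicatively independent tuple, and $L_\gamma$ is the smallest $K$-torus containing $\gamma$, then they are also equivalent to:
\begin{itemize}
\item[(3)] $L_\gamma\cap\Gamma^r$ is dense in $L_\gamma$.
\end{itemize}
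When these conditions hold, $(\cR_K,\Gamma)$ is NIP, and its definable sets are the boolean combinations of sets
\[
\{x\in\R^m : (x,g)\in S\text{ for some }g\in\Gamma^n\}
\]
with $S\subseteq\R^{m+n}$ definable in $\cR_K$.
\end{thmA}

\noindent The closest earlier work is \cite{H}, where (1) and the description of the definable sets are proved for $K=\Q(\tau)$ under the Schanuel condition, for two classes of groups. The first consists of the dense groups of finite rank whose elements are algebraic over $K$. For these the Schanuel condition forces $L_\gamma=\R_{>0}^r$, so (3) holds. The second consists of the $K$-linear spans of finitely many numbers algebraic over $K$. Condition (2) holds for every $K$-linear subspace. Thus Theorem A contains both main theorems of \cite{H}, and replaces algebraicity by a necessary and sufficient condition. Part (b) requires no hypothesis on the exponents, and applies for instance to $x^{\sqrt2}$. Two special cases are worth stating.

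\begin{cor}\label{generic}
The structure $(\Rb,x^\tau,\Gamma)$ is NIP, and defines the same open sets as $(\Rb,x^\tau)$, in each of the following cases:
\begin{itemize}
\item[(i)] $\Gamma$ is any dense subgroup of finite rank, and $\tau$ lies outside a countable set depending on $\Gamma$;
\item[(ii)] $\tau$ is any real number, and $\Gamma=a_1^\Z\cdots a_r^\Z$, where $r\geq2$ and $a$ lies outside a countable union of hypersurfaces depending on $\tau$.
\end{itemize}
\end{cor}

\noindent When (3) fails, either $\Z$ or a new power function becomes definable. Following this up leads to a dichotomy. For $t\neq0$ put $\Gamma_t=\{g^t:g\in\Gamma\}$. We say that a structure \emph{has open core $\cR_{K'}$} if it defines the same open sets as $\cR_{K'}$.

\begin{thmB}
Let $K\neq\Q$ be a subfield of $\R$ and let $\Gamma$ be a subgroup of $\R_{>0}$ of finite rank. Then one of the following holds.
\begin{itemize}
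\item[(I)] $(\cR_K,\Gamma_t)$ defines $\Z$ for every $t\neq0$.
\item[(II)] There is a finitely generated extension $K'\subseteq\R$ of $K$ such that $(\cR_K,\Gamma_t)$ is NIP and has open core $\cR_{K'}$
\begin{itemize}
\item[--] for all but countably many $t$, if $K$ is countable;
\item[--] for all $t\neq0$, if Schanuel's conjecture is true.
\end{itemize}
\end{itemize}
If $\Gamma$ is divisible, then {\rm(II)} holds.
\end{thmB}

\noindent The alternative and the field $K'$ are read off from a descending chain of tori in $\R_{>0}^r$. The field $K'$ can be larger than $K$ (Example \ref{newpower}). One would like to have (II) for $t=1$ without any conjecture, and we do not achieve this. For example, we show unconditionally that $(\Rb,x^{\sqrt2},2^{t\Z}3^{t\Z})$ has o-minimal open core for all but countably many $t$, but for $t=1$ we need a Schanuel condition.

It is noted in \cite{H} that the Schanuel condition was known only for exponents that are not $\emptyset$-definable in $(\Rb,\exp)$, and in \cite{BKW} that no explicit such number is known. Jones and Servi \cite{JS} showed that computable ones exist. Our last result gives exponents by a formula.

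\begin{thmC}
Let $\tau$ be irrational. Suppose that for every $N$ there are integers $p$ and $q\geq2$ with $|\tau-p/q|<\exp(-q^N)$. Then $\tau$ satisfies the Schanuel condition. This applies to $\tau=\sum_{k\geq1}1/q_k$, where $q_1=2$ and $q_{k+1}=2^{q_k^k}$.
\end{thmC}

\noindent Liouville numbers have been used before to produce particular tuples that satisfy Schanuel's inequality; see \cite{KTW,W}. Theorem C concerns all tuples at once.

The theory of the real field with a dense subgroup of finite rank, without power functions, is due to van den Dries and G\"unayd\i n \cite{DG}. NIP for it was proved in \cite{GH}, and \cite{BHK} gives a general framework for such pairs. For related classification problems see Caulfield \cite{Ca}. Zhang \cite{Zh} recently treated power functions on the unit circle, also under a lower bound for a predimension. Our use of strong subspaces, together with Ax's theorem and the Mann property, comes from Zilber's work on raising to powers \cite{Z1,Z2}. The back-and-forth system is modelled on \cite{DG,H}. The additional difficulty here is that $\Gamma$ may satisfy $K$-linear relations. It can then have many definable subgroups of infinite index, and definable homomorphisms with dense graph.

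\subsection{Conventions and notations}
The field $K$ is countable, except in Theorem B and its proof. Definability allows parameters unless we say otherwise. Subspaces are always subspaces of the multiplicative group $M_{>0}$ of an ordered field $M$, and closures of subgroups are taken in $M_{>0}^n$. We write $\langle A\rangle$ for the $\Q$-span and $A^K$ for the $K$-span of $A$. For tuples, $x^\lambda$ means $\prod_i x_i^{\lambda_i}$. The symbols $\td_K(a/A)$, $\md_K(a/A)$ and $\md_\Q(a/A)$ denote the transcendence degree of $a$ over $K(A)$ and its dimensions modulo $A^K$ and $\langle A\rangle$. The fibre of $S\subseteq X\times Y$ over $x$ is $S(x)$.

\subsection{O-minimality}
Let $\fL$ be the language of $\cR_K$ with a constant for each element of $K$, and let $T$ be the $\fL$-theory of $\cR_K$. The theory $T$ is o-minimal, and $x^\mu$ is definable in $\cR_K$ only for $\mu\in K$ (Miller \cite{Mi}). It is also model complete; see Foster \cite{Fo} for a version covering any family of exponents.

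We use the following standard facts; see \cite{vdD} for the dimension theory. O-minimal theories are NIP. Definable closure is a pregeometry, and we write $\rk$ for its rank. A tuple is dependent over $A$ if and only if it lies in an $A$-definable set with empty interior. If $Y\subseteq X$ are definable, the points of $Y$ outside its interior in $X$ form a set of dimension less than $\dim X$. In particular, if $X$ and $Y$ are $A$-definable, $a\in Y$ and $\rk(a/A)=\dim X$, then $Y$ is a neighbourhood of $a$ in $X$.

\section{Schanuel conditions and the Mann property}

We begin with what is known about the hypothesis (a).

\begin{thm}[{\cite[Theorem 1.3]{BKW}}]\label{bkw}
If $\tau_1,\dots,\tau_m$ are independent for definable closure in $(\Rb,\exp)$, then $\delta_{\Q(\tau_1,\dots,\tau_m)}\geq0$.
\end{thm}

\noindent Schanuel's conjecture implies $\md_\Q(a)\leq\td_\Q(\log a,a)$ for all tuples $a$ of positive reals. The right hand side is at most $\td_\Q(K)+\md_K(a)+\td_K(a)$. So the conjecture gives $\delta_K\geq-\td_\Q(K)$, as observed in \cite{Z2}.

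\subsection{Explicit exponents}
We need the following consequence of the bound of Jeronimo, Perrucci and Tsigaridas \cite[Theorem 1]{JPT}.

\begin{lem}\label{jpt}
For all $n\geq2$ and $m$ there is $c$ with the following property. Let $H\geq2$, and let $f,f_1,\dots,f_m\in\Z[x_1,\dots,x_n]$ have degrees and absolute values of coefficients at most $H$. Let $S\subseteq\R^n$ be defined by a conjunction of conditions $f_i=0$ or $f_i\geq0$. If $S$ is compact and connected and $f>0$ on $S$, then $f\geq\exp(-H^c)$ on $S$.
\end{lem}

\begin{proof}[Proof of Theorem C]
Let $K=\Q(\tau)$ and suppose that $\delta_K(a)<0$. We may take $a\in\R_{>0}^n$ multiplicatively independent. Then $w+l<n$, where $w=\td_K(a)$ and $l=\md_K(a)$. Order the coordinates so that $a_1,\dots,a_w$ is a transcendence basis. For $i>w$ choose $f_i\in\Z[t,x_1,\dots,x_w,x_i]$ with $f_i(\tau,a)=0$ and $(\partial f_i/\partial x_i)(\tau,a)\neq0$. Choose also $m_1,\dots,m_{n-l}\in\Z[t]^n$ such that the vectors $m_j(\tau)$ are linearly independent and $a^{m_j(\tau)}=1$. The function
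\[
\Phi(t,x)=\sum_i f_i(t,x)^2+\sum_j\big(x^{m_j(t)}-1\big)^2
\]
is analytic on $\R\times\R_{>0}^n$ and vanishes at $(\tau,a)$. The conditions on the derivatives and on the $m_j$ are open. So every zero $(t,x)$ of $\Phi$ near $(\tau,a)$ satisfies
\begin{equation}\label{near}
\td_{\Q(t)}(x)+\md_{\Q(t)}(x)\leq w+l<n.
\end{equation}

We claim that all zeros of $\Phi$ near $(\tau,a)$ have $t=\tau$. Otherwise, curve selection for semianalytic sets gives an analytic arc $(t(s),x(s))$ of zeros through $(\tau,a)$ on which $t(s)$ is not constant. By \eqref{near} and Theorem \ref{bkw}, the tuple $x(s)$ is multiplicatively dependent for uncountably many $s$. Hence one relation $x(s)^\nu=1$, with $\nu\in\Z^n\setminus\{0\}$, holds for uncountably many $s$. By analyticity it holds on the whole arc, so $a^\nu=1$. This contradiction proves the claim.

Choose a compact interval $I$ with $\tau$ in its interior and a box $Q=\prod_i[\alpha_i,\beta_i]$ containing $a$, with positive rational endpoints, such that $\Phi>0$ on $(I\setminus\{\tau\})\times Q$. Let $e\geq1$ bound the degrees in $t$ of the $f_i$ and $m_j$. Given $p/q\in I$ with $q\geq 2$, substitute $x_i=u_i^{q^e}$ and $v_i=1/u_i$. The box $Q$ becomes the compact connected set
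\[
\{(u,v)\in\R^{2n}: u_i\geq0,\ u_iv_i=1,\ \alpha_i\leq u_i^{q^e}\leq\beta_i\text{ for all }i\},
\]
and $q^{2e}\Phi(p/q,x)$ becomes a polynomial in $(u,v)$ with integer coefficients. After clearing the denominators of the $\alpha_i,\beta_i$, all degrees and coefficients are $O(q^{2e})$. By Lemma \ref{jpt} there is $N_0$, independent of $p/q$, with
\[
\exp(-q^{N_0})\leq\Phi(p/q,a).
\]
On the other hand $\Phi(t,a)\leq c|t-\tau|$ on $I$, for some constant $c$. For large $N$, the fraction in the hypothesis lies in $I$ and violates these inequalities.

The displayed number is irrational, since its binary expansion is not eventually periodic. Its $k$th partial sum has denominator $q_k$, and the error is less than $2^{1-q_k^k}$. So it satisfies the hypothesis.
\end{proof}

\subsection{Strong subspaces}
Let $M\models T$. For $A\subseteq M_{>0}$ and a tuple $a$ from $M_{>0}$ put
\[
\eps(a/A)=\td_K(a/A)-\md_\Q(a/A),\qquad\delta(a/A)=\eps(a/A)+\md_K(a/A).
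\]
Both depend only on $\langle A\rangle$ and $\langle A,a\rangle$, and $\eps\leq0$. Both are additive: for instance $\delta(a,b/A)=\delta(a/A)+\delta(b/A,a)$.

Let $A\subseteq A'$ be $\Q$-subspaces. Then $\delta(a/A')=\delta(a/A,u)$ for all sufficiently large tuples $u$ from $A'$, and the same holds for $\eps$. If instead $u$ spans $\langle A,a\rangle\cap A'$ over $A$, then $\md_\Q(a/A,u)=\md_\Q(a/A')$, and therefore
\begin{equation}\label{submod}
\delta(a/A)\geq\delta(u/A)+\delta(a/A').
\end{equation}
A $\Q$-subspace $A$ is \emph{strong} (in $M$) if $\delta(a/A)\geq0$ for every $a$.

\begin{lem}\label{strong}
Let $A$ be a $\Q$-subspace of $M_{>0}$.
\begin{itemize}
\item[(i)] If $\delta(\cdot/A)$ is bounded from below, then every tuple lies in a strong subspace of the form $\langle A,b\rangle$ with $b$ finite.
\item[(ii)] If $A$ is strong, then $A^K$ is strong, and $\eps(u/A)=0$ for all $u$ from $A^K$.
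\item[(iii)] If $A$ is strong and $F$ is the relative algebraic closure of $K(A)$ in $M$, then $F_{>0}$ is strong, and $\md_K(u/A)=\md_\Q(u/A)$ for all $u$ from $F_{>0}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), take $b$ extending the given tuple with $\delta(b/A)$ minimal. For (ii) and (iii), let $A'$ be $A^K$ or $F_{>0}$. Every $u$ from $A'$ has $\delta(u/A)\leq0$, and hence $\delta(u/A)=0$. This gives the two equalities. For any $a$ and sufficiently large $u$ from $A'$ we get $\delta(a/A')=\delta(a,u/A)-\delta(u/A)\geq0$.
\end{proof}

\noindent We use Ax's theorem in the following form.

\begin{lem}\label{ax}
Let $E$ be a field of characteristic $0$, and let $\cD$ be a set of derivations of $E$ with common field of constants $C$. Let $v\in(E^\times)^k$ be multiplicatively independent modulo $C^\times$. Let $\rho$ be the rank of the matrix $(\partial v_i/v_i)_{\partial\in\cD,\,i\leq k}$, and let $s$ be the dimension of the $C$-linear span of its $k$ columns. Then
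\[
\td_C(v)+s\geq k+\rho.
\]
\end{lem}

\begin{proof}
Say the first $s$ columns are a basis of the span. Adjoin indeterminates $t_1,\dots,t_s$, and extend each $\partial$ by $\partial t_j=\partial v_j/v_j$. There are $C$-linear combinations $y_1,\dots,y_k$ of the $t_j$ with $\partial y_i=\partial v_i/v_i$ for all $\partial$. The new field of constants $C'$ meets $E$ in $C$, so $v$ is multiplicatively independent modulo $C'$. In this situation \cite[Theorem 3]{Ax} states that $\td_{C'}(y,v)\geq k+\rho$. The left hand side is at most $s+\td_C(v)$.
\end{proof}

\begin{cor}\label{Cstrong}
Let $C$ be the field of real numbers that are $\emptyset$-definable in $\cR_K$. Then $C_{>0}$ is a strong $K$-subspace of $\R_{>0}$.
\end{cor}

\begin{proof}
We use the derivations of \cite[Section 2]{BKW}. Note that $K\subseteq C$. Let $v$ be multiplicatively independent modulo $C_{>0}$, let $E$ be its definable closure, and let $t$ be a basis of $E$ for definable closure. For $\emptyset$-definable $f$ put $\partial_jf(t)=(\partial f/\partial x_j)(t)$. Since $t$ is generic, these are well defined derivations of $E$, and their common field of constants is $C$. If $\lambda$ is a tuple from $K$ with $v^\lambda\in C$, then $\sum_i\lambda_i\partial_jv_i/v_i=0$. Thus $s\leq\md_K(v/C_{>0})$ in Lemma \ref{ax}, and $\delta(v/C_{>0})\geq0$.
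\end{proof}

\subsection{The Mann property}
A solution of $a_1x_1+\dots+a_nx_n=1$ is \emph{non-degenerate} if no non-empty subsum of the left hand side vanishes. A subgroup of $\R_{>0}$ has the \emph{Mann property over $K$} if it contains only finitely many non-degenerate solutions of each such equation with $a_i\in K^\times$. Groups of finite rank have this property; see \cite{ESS}. The next statement extends the corresponding proposition in \cite[Section 2]{H}.

\begin{prop}\label{mann}
If a strong subspace $B_0$ of $\R_{>0}$ has the Mann property over $K$, then so does $B_0^K$.
\end{prop}

\begin{proof}
Write $B_0^K=B_0\times B_1$ as a $\Q$-linear space. By Lemma \ref{strong}(ii), a basis of $B_1$ is algebraically independent over $K(B_0)$. Hence the elements of $B_1$ are additively linearly independent over $K(B_0)$. In a solution of $\sum a_ix_i=1$, the terms with a given $B_1$-component different from $1$ therefore sum to zero. So every non-degenerate solution has its coordinates in $B_0$.
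\end{proof}

\section{Tori and a Mordell-Lang theorem}

The aim of this section is the following theorem.

\begin{thm}\label{ml}
Let $K$ and $\Gamma$ be as in Theorem A, and assume {\rm(a)} or {\rm(b)}. Let $X\subseteq\R_{>0}^n$ be definable in $\cR_K$ and have empty interior. Then $X\cap\Gamma^n$ is covered by finitely many cosets $\gamma L$, where $\gamma\in\Gamma^n$ and $L$ is a proper $K$-torus of $\R_{>0}^n$.
\end{thm}

\subsection{Predimension and interior}
The first lemma turns a lower bound for $\delta$ into a topological statement. The way it uses Ax's theorem is similar to \cite{Ki}.

\begin{lem}\label{interior}
Let $M\models T$, let $B$ be a $K$-subspace of $M_{>0}$, and let $g\in M_{>0}^n$. Suppose that $\delta(g,a/B)\geq n$ for every tuple $a$ from $M_{>0}$. Then every $B$-definable set $X\subseteq M^n$ containing $g$ has interior.
\end{lem}

\begin{proof}
By model completeness, $X$ has an existential definition. Unnest its terms, split according to signs, and replace inequalities by equations in new positive variables. This gives a set $Z\subseteq M_{>0}^{n+k}$ whose projection to $M^n$ contains $g$ and is contained in $X$, and which is defined by polynomial equations over $K(B)$ and equations $z_i=z_j^\lambda$ with $\lambda\in K$. Pick $z\in Z$ above $g$.

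Since $\delta(g/B)\geq n$, the tuple $g$ is multiplicatively independent over $B$. So there are $m\geq1$ and a $\Q$-basis $u\in M_{>0}^N$ of $\langle B,z\rangle$ over $B$ such that $u_i^m=g_i$ for $i\leq n$, and $z_j=b_ju^{\nu_j}$ with $b_j\in B$ and $\nu_j\in\Z^N$ for all $j$. Let $W$ be the zero set of all polynomials over $K(B)$ vanishing at $u$. Let $L$ be the torus given by the equations $x^\lambda=1$, for all $\lambda\in K^N$ with $u^\lambda\in B$. The map $x\mapsto(b_jx^{\nu_j})_j$ sends $W\cap uL$ into $Z$, and its first $n$ coordinates are $x_1^m,\dots,x_n^m$. It is thus enough to show that the projection of $W\cap uL$ to the first $n$ coordinates has interior.

Near its generic point $u$, the set $W$ is a manifold of dimension $w=\td_K(u/B)$. Its tangent space at $u$ consists of the vectors $\partial u$, where $\partial$ is a derivation of $M$ over $K(B)$. The coset $uL$ is a manifold of dimension $l=\md_K(u/B)$. Let $S$ be the intersection of the two tangent spaces, and let $S_0$ consist of the vectors in $S$ whose first $n$ coordinates vanish. We claim that
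\begin{equation}\label{S0}
\dim S_0\leq w+l-N-n.
\end{equation}
Since $w+l-N\leq\dim S\leq\dim S_0+n$, the claim implies that $W$ and $uL$ are transversal at $u$ and that $S$ projects onto $M^n$. The implicit function theorem then finishes the proof.

Let $\cD$ be the set of derivations $\partial$ of $M$ over $K(B)$ with $\partial u\in S_0$. Its field of constants $C$ is relatively algebraically closed in $M$ and contains $K(B,g)$. Choose a $\Q$-basis $(g,e,v)$ of $\langle B,u\rangle$ over $B$ such that $(g,e)$ spans $\langle B,u\rangle\cap C$ over $B$. Then $v$ is multiplicatively independent modulo $C^\times$, and the matrix $(\partial v_i/v_i)$ has rank $\dim S_0$. Each $\partial\in\cD$ satisfies $\sum_i\lambda_i\partial u_i/u_i=0$ whenever $u^\lambda\in B$. Changing basis, we find $\sum_i\mu_i\partial v_i/v_i=0$ whenever $\mu$ is a tuple from $K$ with $v^\mu\in\langle B,g,e\rangle^K$. So $s\leq\md_K(v/B,g,e)$ in Lemma \ref{ax}, and that lemma yields
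\[
\dim S_0\leq\delta(v/B,g,e)=\delta(u/B)-\delta(g,e/B)\leq(w+l-N)-n.\qedhere
\]
\end{proof}

\subsection{Ultrapowers}
For the rest of this section, $M$ is the ultrapower of $\cR_K$ by a non-principal ultrafilter on $\N$, and $A^*\subseteq M$ is the ultrapower of $A\subseteq\R$. A tuple $v$ from $M$ is represented by real tuples $v(j)$, and limits are taken along the ultrafilter. The next lemma is a form of the weak conjecture on intersections with tori, which Zilber \cite{Z1} deduced from Ax's theorem.

\begin{lem}\label{cit}
Let $F\supseteq K$ be a relatively algebraically closed subfield of $\R$. Every tuple $v$ from $M_{>0}$ satisfies
\[
\eps(v/F_{>0}^*)\geq\lim_j\eps(v(j)/F_{>0}),\qquad\delta(v/F_{>0}^*)\geq\lim_j\delta(v(j)/F_{>0}).
\]
\end{lem}

\begin{proof}
Passing to a subtuple which is a $\Q$-basis modulo $F_{>0}^*$ changes none of these numbers. So let $v$ be multiplicatively independent modulo $F_{>0}^*$. Let $\cD$ consist of the derivations of $M$ induced by sequences of derivations of $\R$ over $F$. Its field of constants is $F^*$. In the notation of Lemma \ref{ax} we have $\rho\geq\lim\td_K(v(j)/F_{>0})$. We also have $s\leq\lim\md_\Q(v(j)/F_{>0})$, because multiplicative relations of the $v(j)$ over $F_{>0}$ give linear relations among the columns with coefficients in $\Q^*\subseteq F^*$. Lemma \ref{ax} now gives the first inequality. Each $K$-linear relation of $v$ over $F_{>0}^*$ holds for almost all $v(j)$ over $F_{>0}$. Hence $\md_K(v/F_{>0}^*)\geq\lim\md_K(v(j)/F_{>0})$, and the second inequality follows.
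\end{proof}

\begin{prop}\label{transfer}
If $B$ is a $K$-subspace which is strong in $\R$, then $B^*$ is strong in $M$.
\end{prop}

\begin{proof}
Let $F$ be the relative algebraic closure of $K(B)$ in $\R$. By Lemmas \ref{strong}(iii) and \ref{cit}, $F_{>0}^*$ is strong in $M$. By \eqref{submod} it remains to show that $\delta(u/B^*)\geq0$ for $u$ from $F_{>0}^*$.

Given $\lambda\in K^k$, write $\lambda=\sum_i\kappa_iq_i$ with $q_i\in\Q^k$ and with the $\kappa_i\in K$ linearly independent over $\Q$. The equality in Lemma \ref{strong}(iii) says that, for $u\in F_{>0}^k$, the relation $u^\lambda\in B$ implies $u^{q_i}\in B$ for all $i$. For each $\lambda$, this statement passes to the ultrapower. As $B^*$ is a $K$-subspace, we get $\md_K(u/B^*)=\md_\Q(u/B^*)$ for $u$ from $F_{>0}^*$. Thus $\delta(u/B^*)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ml}]
There are only countably many cosets $\gamma L$. If the theorem fails, we can choose $g(j)\in X\cap\Gamma^n$ such that each of these cosets contains $g(j)$ for only finitely many $j$. Let $g\in M_{>0}^n$ be represented by this sequence.

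Put $D=\{1\}$ in case (a), and $D=C_{>0}$ in case (b), with $C$ as in Corollary \ref{Cstrong}. In both cases $\delta(\cdot/D)$ is bounded from below and $D\cap\Gamma^K=\{1\}$. By Lemma \ref{strong}(i) there is a finite tuple $b$, multiplicatively independent over $D$, such that $B_0=\langle D,b\rangle$ is strong, $X$ is definable over $B_0$, and $\Gamma\subseteq B_0^K$. Put $B=B_0^K$ and $B'=D^*\cdot B$. Then $B$ is strong in $\R$, and $B'$ is a $K$-subspace of $B^*$.

\smallskip\noindent\emph{Claim 1: $\md_K(g/B')=n$.}
Otherwise $g^\lambda\in D^*c$ for some non-zero $\lambda\in K^n$ and some $c\in B$. Then $g(j)^\lambda\in Dc$ for infinitely many $j$. Any two such indices $i,j$ satisfy $(g(i)/g(j))^\lambda\in D\cap\Gamma^K=\{1\}$. This contradicts the choice of the sequence.

\smallskip\noindent\emph{Claim 2: $\eps(h/B')=0$ for every tuple $h$ from $B^*$.}
In case (a) we have $B'=B$, and $B$ has the Mann property over $K$ by Proposition \ref{mann}. Suppose that $h$ is multiplicatively independent over $B$ and algebraically dependent over $K(B)$. Choose a non-zero polynomial $\sum_{i=0}^ma_ib_ix^{\nu_i}$ vanishing at $h$, with $a_i\in K^\times$, $b_i\in B$ and $m$ minimal. The $\nu_i$ need not be distinct. By minimality, no proper non-empty subsum vanishes at $h$. Dividing by $-a_0b_0h^{\nu_0}$ gives a non-degenerate solution in $B^*$ of a linear equation over $K$. This equation has only finitely many non-degenerate solutions in $B$, so it has no others in $B^*$. Hence $h^{\nu_i-\nu_0}\in B$, and so $\nu_i=\nu_0$, for all $i$. The polynomial is then a non-zero monomial, which cannot vanish at $h$.

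In case (b), Lemma \ref{strong}(ii) gives $\eps(b,h/D)=\eps(b/D)$ for every $h$ from $B$. Applying Lemma \ref{cit} with $F=C$, we get for every $h$ from $B^*$
\[
\eps(b,h/D^*)\geq\eps(b/D)\geq\eps(b/D^*).
\]
The last step uses that $b$ stays multiplicatively independent over $D^*$. Thus $\eps(h/D^*,b)=0$ for all $h$ from $B^*$. By additivity, $\eps(h/D^*,b,u)=0$ for all $u$ from $B$, and the claim follows.

\smallskip
Now let $a$ be any tuple from $M_{>0}$, and let $h$ span $\langle B',g,a\rangle\cap B^*$ over $B'$. The coordinates of $g$ lie in this space. By \eqref{submod}, Proposition \ref{transfer} and the two claims,
\[
\delta(g,a/B')\geq\delta(h/B')+\delta(g,a/B^*)\geq\md_K(h/B')\geq n.
\]
By Lemma \ref{interior}, the set defined in $M$ by the formula for $X$ has interior. Hence so does $X$, a contradiction.
\end{proof}

\section{The density condition}

This section concerns condition (2) of Theorem A. It uses neither (a) nor (b).

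\subsection{Closed subgroups}

\begin{lem}\label{closed}
Let $E$ be a closed subgroup of $\R_{>0}^n$.
\begin{itemize}
\item[(i)] If $E$ is connected, there is a finitely generated field $k$ such that $E$ is a $k$-torus and $x^\mu$ is definable in $(\Rb,E)$ for every $\mu\in k$.
\item[(ii)] If $E$ is not connected, it has infinitely many components, and $(\Rb,x^\tau,E)$ defines $\Z$ for every irrational $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
By the structure of closed subgroups of $\R^n$, the identity component $E^0$ is an $\R$-torus and $E/E^0$ is discrete and free abelian.

(i) After a permutation of coordinates, $E$ is the graph of a map whose components are monomials with real exponents. Let $k$ be generated by these exponents. Setting all but one of the variables equal to $1$ defines the power function of each of them. The exponents of definable power functions form a field.

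(ii) Setting suitable coordinates equal to $1$ gives a torus $L$ complementary to $E^0$. Then $E\cap L\cong E/E^0$ is a non-trivial closed discrete subgroup. So
\[
D=\{\max(x_1,x_1^{-1},\dots,x_n,x_n^{-1}):x\in E\cap L\}
\]
is a closed discrete subset of $\R$, and it contains $a^\N$ for some $a>1$. The image of $D^4$ under $(x_1/x_2)(x_3/x_4)^\tau$ contains $a^{\Z+\tau\Z}$, which is dense in $\R_{>0}$. By \cite[Theorem 1.1]{H0}, an expansion of $\Rb$ defines $\Z$ as soon as it defines a closed discrete set $D\subseteq\R$ and a function on some $D^m$ with somewhere dense image.
\end{proof}

\begin{prop}\label{equiv}
In Theorem A, {\rm(1)} implies {\rm(2)}. If $\Gamma$ has finite rank, then {\rm(2)} and {\rm(3)} are equivalent.
\end{prop}

\begin{proof}
Assume (1). The closure $E$ of $L\cap\Gamma^n$ is then definable in $\cR_K$. By o-minimality and Lemma \ref{closed}, $E$ is a $k$-torus for a field $k$ of exponents definable in $\cR_K$. So $k\subseteq K$, and (2) holds.

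Assume (2). The closure of $L_\gamma\cap\Gamma^r$ is a $K$-torus containing $\gamma$, and so equals $L_\gamma$.

Assume (3). Let $L\subseteq\R_{>0}^n$ be a $K$-torus and let $E$ be the closure of $L\cap\Gamma^n$. For $g\in L\cap\Gamma^n$ there are $m\geq1$ and a monomial map $\chi$ with integer exponents such that $g^m=\chi(\gamma)$. The $K$-torus $\chi^{-1}(L)$ contains $\gamma$, and hence contains $L_\gamma$. So $\chi(L_\gamma\cap\Gamma^r)\subseteq L\cap\Gamma^n$, and by (3) we get $\chi(L_\gamma)\subseteq E$. Thus $g$ lies in a $K$-torus contained in $E$. The product of all $K$-tori contained in $E$ is a $K$-torus. It is closed and contains $L\cap\Gamma^n$, so it equals $E$.
\end{proof}

\subsection{Unions of cosets}
We need a local version of B.~H.~Neumann's lemma on coverings by cosets \cite{Ne}. The proof adapts his.

\begin{lem}\label{neumann}
Let $P$ be a dense subgroup of a torus $L\subseteq\R_{>0}^n$, and let $b_1R_1,\dots,b_sR_s$ be cosets of subgroups in $P$. Suppose that those cosets for which $R_i$ has finite index do not cover $P$. Then $P\setminus\bigcup_ib_iR_i$ is dense in $L$.
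\end{lem}

\begin{proof}
Let $R$ be the intersection of the $R_i$ of finite index. It contains the $m$th powers of $P$ for some $m\geq1$, so it is dense in $L$. Some coset of $R$ misses all the given cosets of finite index. After translating and replacing $P$ by $R$, we may assume that every $R_i$ has infinite index.

We show, by induction on the number of distinct subgroups $R_i$, that the cosets do not cover $U\cap P$ for any non-empty open $U\subseteq L$. This is clear if there are none. Every neighbourhood of $1$ in $L$ meets infinitely many cosets of $R_1$ in $P$. Indeed, either all these cosets are dense in $L$, or $R_1$ is nowhere dense because $L$ is connected. So there is $t\in P$ such that $U'=U\cap t^{-1}U$ is non-empty and $t\notin b_i^{-1}b_jR_1$ for all $i,j$. For no $x$ do both $x$ and $tx$ lie in the given cosets of $R_1$. If $U\cap P$ were covered, then $U'\cap P$ would be covered by the cosets of the other subgroups together with their translates by $t^{-1}$. This contradicts the induction hypothesis.
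\end{proof}

\section{Quantifier elimination}\label{qe}

Until the proof of Theorem A is complete, we assume that $\Gamma$ is countable and satisfies (2), and that the conclusion of Theorem \ref{ml} holds for all $X$ definable over $\Gamma$.

Let $\fL_\Gamma$ be $\fL$ with constants for the elements of $\Gamma$, and let $\cl$ denote $\fL_\Gamma$-definable closure. Independence and $\rk$ refer to $\cl$. Fix an $\aleph_1$-saturated elementary extension $(M,G)$ of $(\cR_K,\Gamma)$. As $\Gamma$ is countable, finitely many images of powers of $\Gamma$ under definable functions never cover an interval. By saturation:
\begin{equation}\label{small}
\text{for countable }B\subseteq M,\text{ the set }M\setminus\cl(B\cup G)\text{ is dense in }M.
\end{equation}

\subsection{Main Lemma}
A \emph{pp-subgroup} of $G^n$ is a set of the form
\[
\{x\in G^n:(x,y)\in L\text{ for some }y\in G^k\},
\]
where $L\subseteq M_{>0}^{n+k}$ is a $K$-torus. These groups are closed under products, finite intersections, projections, and fibres over $1$. By (2), each of them is dense in a $K$-torus. For fixed pp-subgroups $P,R_1,\dots,R_s$, Lemma \ref{neumann} is a first order statement about $b_1,\dots,b_s$, so it holds in $(M,G)$.

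\begin{defn}
A subgroup $H$ of $G$ containing $\Gamma$ is \emph{pp-pure} if, for every $K$-torus $L$ and every tuple $h$ from $H$, the fibre $L(h)$ has a point with coordinates in $H$ whenever it has one with coordinates in $G$. A pair $(A,H)$ is \emph{admissible} if $A\subseteq M$ is countable and independent over $G$, and $H$ is countable and pp-pure.
\end{defn}

\noindent Every countable subset of $G$ lies in a countable pp-pure subgroup. Hence, given an admissible pair $(A,H)$ and a tuple $b$ from $M$, there is an admissible pair $(A_1,H_1)$ with $A\subseteq A_1$, $H\subseteq H_1$ and $b$ in $\cl(A_1\cup H_1)$. If $H$ is pp-pure, $P$ is a pp-subgroup and $e$ is a tuple from $H$, then $P(e)$ is either empty or equal to $h_0P(1)$ for a tuple $h_0$ from $H$.

\begin{lem}\label{main}
Let $(A,H)$ be admissible. Then $\rk(g/A\cup H)=\md_K(g/H)$ for every tuple $g$ from $G$. Moreover $\cl(A\cup H)\cap G=H$.
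\end{lem}

\begin{proof}
A dependent tuple from $G$ lies in an $\fL_\Gamma$-$\emptyset$-definable set with empty interior. By Theorem \ref{ml} it lies in a coset $\gamma L$ with $\gamma$ from $\Gamma$ and $L$ proper, and so is $K$-linearly dependent over $\Gamma$. The converse is clear. Thus $\cl$ and $K$-linear span over $\Gamma$ induce the same pregeometry on $G$, and $\rk(g/H)=\md_K(g/H)$. Since $A$ is independent over $G$, we have $\rk(g/A\cup H)=\rk(g/H)$. In particular $\cl(A\cup H)\cap G=H^K\cap G$, which is $H$ by pp-purity.
\end{proof}

\subsection{Back and forth}
Let $\cS$ be the set of $\fL_\Gamma$-elementary bijections $\beta:A\cup H\to A'\cup H'$, where $(A,H)$ and $(A',H')$ are admissible, $\beta(A)=A'$ and $\beta(H)=H'$. By pp-purity, such a map satisfies
\begin{equation}\label{pp}
h\in P\iff\beta(h)\in P
\end{equation}
for all tuples $h$ from $H$ and all pp-subgroups $P$. Conversely, the image of a pp-pure group $H$ under an $\fL_\Gamma$-elementary map $H\to G$ satisfying \eqref{pp} is pp-pure.

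The next lemma shows that maps in $\cS$ extend, and that the extension can be taken close to any $\fL_\Gamma$-elementary one. The second point will give the open core.

\begin{lem}\label{extend}
Let $\beta\in\cS$ have domain $A\cup H$, and let $(A_1,H_1)$ be admissible with $A\subseteq A_1$ and $H\subseteq H_1$. Let $\sigma:A_1\cup H_1\to M$ be an $\fL_\Gamma$-elementary extension of $\beta$. Let $c$ be a tuple from $A_1\cup H_1$ and let $U$ be an open box containing $\sigma(c)$. Then $\beta$ extends to some $\beta_1\in\cS$ with domain $A_1\cup H_1$ and $\beta_1(c)\in U$.
\end{lem}

\begin{proof}
We need an $\fL_\Gamma$-elementary extension $\beta_1$ of $\beta$ such that $\beta_1(H_1)\subseteq G$, condition \eqref{pp} holds on $H_1$, the set $\beta_1(A_1)$ is independent over $G$, and $\beta_1(c)\in U$. These requirements form a partial type in countably many variables over a countable set. We show that it is finitely satisfiable.

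A finite part concerns the images of a tuple $y$ of $k$ distinct elements of $A_1\setminus A$ and of a tuple $h\in H_1^m$. We may assume that these include the coordinates of $c$ outside $A\cup H$. Besides independence and the condition on $c$, it asks for the $\beta$-translates of finitely many true statements
\[
\varphi(y,h),\qquad h\in P(e),\qquad h\notin Q_1(e)\cup\dots\cup Q_s(e).
\]
Here $\varphi$ is an $\fL_\Gamma$-formula over $A\cup H$, the groups $P$ and $Q_i$ are pp-subgroups, and $e$ is a tuple from $H$.

Let $L$ be the torus given by the equations $x^\lambda=1$ for all $\lambda\in K^m$ with $h^\lambda\in H^K$. Then $\dim L=\md_K(h/H)$. After enlarging $e$ and adding equations for $hL$ to $P$, we may assume that $P(e)\subseteq hL$. Write $P(e)=h_0P_0$, with $h_0\in H^m$ and $P_0=P(1)$. The closure $L_0$ of $P_0$ is a $K$-torus contained in $L$. Since $h\in h_0L_0$, we have $\md_K(h/H)\leq\dim L_0$. So $P_0$ is dense in $L$.

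By \eqref{pp}, $P(\beta e)=\beta(h_0)P_0$, and $P(e)\cap Q_i(e)$ is empty if and only if $P(\beta e)\cap Q_i(\beta e)$ is. Discard the indices for which these sets are empty. For the others put $R_i=P_0\cap Q_i(1)$, and choose $h_i\in H^m\cap P_0$ with
\[
P(e)\cap Q_i(e)=h_0h_iR_i,\qquad P(\beta e)\cap Q_i(\beta e)=\beta(h_0)\beta(h_i)R_i.
\]
If $R_i$ has finite index in $P_0$, each of its cosets in $P_0$ has a representative in $\Gamma^m$. In that case \eqref{pp} gives $\beta(h_i)R_i=h_iR_i$. These cosets do not contain $h/h_0\in P_0$. By Lemma \ref{neumann}, the set
\[
Y=P(\beta e)\setminus\bigcup_iQ_i(\beta e)
\]
is therefore dense in $\beta(h_0)L$.

By Lemma \ref{main}, $\rk(y,h/A\cup H)=k+\dim L$. So $\varphi$ holds on a neighbourhood of $(y,h)$ in $M^k\times h_0L$. Applying $\sigma$, we see that the $\beta$-translate of $\varphi$ holds on a neighbourhood $V_1\times V_2$ of $(\sigma y,\sigma h)$ in $M^k\times\beta(h_0)L$. Shrink this neighbourhood so that the condition on $c$ holds on it too. Choose $h'\in V_2\cap Y$. By \eqref{small}, choose $y'\in V_1$ independent over $\beta(A)\cup G$. Then $(y',h')$ satisfies the given finite part.
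\end{proof}

\begin{cor}\label{elementary}
Every $\beta\in\cS$ is elementary in $(M,G)$.
\end{cor}

\begin{proof}
Extend each $\beta\in\cS$ to $\cl(A\cup H)$. By Lemma \ref{main}, the extensions are partial isomorphisms of $(M,G)$. The set $\cS$ is closed under inverses, and a map $\sigma$ as in Lemma \ref{extend} always exists by saturation. Hence the extensions form a back-and-forth system.
\end{proof}

\subsection{Quantifier elimination}
Call a formula \emph{special} if it has the form $\exists y\in G^k\,\varphi(x,y)$, where $\varphi$ is an $\fL_\Gamma$-formula. Up to equivalence, special formulas are closed under conjunction and under existential quantification over $G$.

\begin{thm}\label{nmc}
Every formula is equivalent in $(M,G)$ to a boolean combination of special formulas.
\end{thm}

\begin{proof}
Write $b\sim b'$ if the countable tuples $b$ and $b'$ satisfy the same special formulas. It suffices to show that finite tuples $a\sim a'$ have the same type.

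Suppose that $b\sim b'$ and that $\exists y\in G^k\,\varphi(b,y)$ holds. We claim that there are $d,d'\in G^k$ with $\varphi(b,d)$ and $(b,d)\sim(b',d')$. As in the construction of existentially closed structures, take a maximal set $\Sigma(x,y)$ of special formulas which contains $\varphi(x,y)\wedge y\in G^k$ and for which $\Sigma(b,y)$ is finitely satisfiable. Finite satisfiability of a set of special formulas containing $y\in G^k$ is expressed by special formulas in $x$. Hence $\Sigma(b',y)$ is finitely satisfiable too, and $\Sigma$ is maximal with this property. Let $d$ and $d'$ realize $\Sigma(b,y)$ and $\Sigma(b',y)$. By maximality, $(b,d)$ and $(b',d')$ both satisfy exactly the special formulas in $\Sigma$. This proves the claim.

Now let $a\sim a'$, and let $A$ be a maximal subtuple of $a$ independent over $G$. Dependence over $G$ is witnessed by special formulas, so the corresponding subtuple $A'$ of $a'$ is independent over $G$. Apply the claim first to a formula expressing $a$ as an $\fL_\Gamma$-definable function of $A$ and a tuple from $G$. Then apply it countably many times, to add the elements of $\Gamma$ and witnesses for all true statements $\exists y\in G^k\,(h,y)\in L$ about the tuples $h$ from $G$ obtained so far. This produces enumerated sets $H,H'\subseteq G$ such that $(a,H)\sim(a',H')$, the set $H$ is a pp-pure subgroup, and $a$ lies in $\cl(A\cup H)$. The map $H\to H'$ satisfies \eqref{pp}, so $H'$ is pp-pure. Thus the map $A\cup H\to A'\cup H'$ belongs to $\cS$, and its extension to $\cl(A\cup H)$ sends $a$ to $a'$. Corollary \ref{elementary} completes the proof.
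\end{proof}

\subsection{Induced structure and open core}
The following argument is of the kind used by Boxall and Hieronymi \cite{BH}.

\begin{thm}\label{core}
Every open set definable in $(\cR_K,\Gamma)$ is definable in $\cR_K$.
\end{thm}

\begin{proof}
It is enough to show that every closed set $F\subseteq M^n$ definable in $(M,G)$ is $\fL$-definable. Choose an admissible pair $(A,H)$ such that $F$ is definable over $A\cup H$. Let $x\in F$, and let $x'$ have the same $\fL_\Gamma$-type as $x$ over $A\cup H$. By saturation it suffices to show that $x'\in F$.

Choose an admissible pair $(A_1,H_1)$ extending $(A,H)$, a tuple $c$ from $A_1\cup H_1$, and an $\fL_\Gamma$-$\emptyset$-definable map $f$ with $x=f(c)$. By cell decomposition we may assume that $f$ is continuous on its domain. There is an $\fL_\Gamma$-elementary map $\sigma$ on $A_1\cup H_1$ which fixes $A\cup H$ and satisfies $f(\sigma c)=x'$. By Lemma \ref{extend}, the identity on $A\cup H$ has extensions $\beta_1\in\cS$ with $\beta_1(c)$ arbitrarily close to $\sigma(c)$. By Corollary \ref{elementary}, $f(\beta_1c)\in F$ for all of them. As $f$ is continuous and $F$ is closed, $x'\in F$.
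\end{proof}

\noindent For NIP we return to the standard model.

\begin{lem}\label{traces}
Let $X\subseteq\R_{>0}^n$ be $\fL_\Gamma$-$\emptyset$-definable. Then $X\cap\Gamma^n$ is a finite union of sets $U\cap\Gamma^n$, where $U$ is $\fL_\Gamma$-$\emptyset$-definable and relatively open in a coset $\gamma L$ of a $K$-torus, with $\gamma\in\Gamma^n$.
\end{lem}

\begin{proof}
We argue by induction on the dimension of such a coset $\gamma L$ containing $X$. Let $U$ be the interior of $X$ in $\gamma L$. Some coordinate projection maps $\gamma L$ bijectively onto $\R_{>0}^{\dim L}$, and the image of $X\setminus U$ has empty interior. By Theorem \ref{ml}, $(X\setminus U)\cap\Gamma^n$ is covered by finitely many cosets of proper $K$-subtori of $L$, which we may take to meet $\Gamma^n$. Apply the induction hypothesis to the intersections of $X$ with these cosets.
\end{proof}

\begin{thm}\label{nip}
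The structure $(\cR_K,\Gamma)$ is NIP.
\end{thm}

\begin{proof}
By Chernikov and Simon \cite[Corollary 2.5]{CS}, the expansion of an NIP structure by a predicate is NIP under two conditions. Every formula must be equivalent to a formula of the original language preceded by quantifiers over the predicate, and the structure induced on the predicate by the original language must be NIP. Theorem \ref{nmc} gives the first condition.

For the second, recall that NIP formulas are closed under boolean combinations. By Theorem \ref{nmc} and Lemma \ref{traces}, it suffices to consider formulas
\[
\theta(x;y):\quad\exists z\in\Gamma^m\ (x,y,z)\in U,
\]
where $x,y$ range over tuples from $\Gamma$ and $U$ is open in $\gamma L$ as in the lemma. Let $P$ be the group of points of $L$ with coordinates in $\Gamma$. Let $L_0$ be the closure of the fibre $P(1,1)\subseteq\Gamma^m$, a $K$-torus by (2). Let $\psi(x,y,z)$ be the $\fL_\Gamma$-formula saying that $U(x,y)$ meets $zL_0$. If $(x,y,z)\in\gamma P$, then $U(x,y)\cap zL_0$ is open in $zL_0$, and therefore
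\[
\theta(x;y)\iff U(x,y)\cap zP(1,1)\neq\emptyset\iff\psi(x,y,z).
\]

Suppose that $\theta(x_i;y_J)$ holds if and only if $i\in J$, for $i\leq N$ and $J\subseteq\{1,\dots,N\}$. Taking $J=\{1,\dots,N\}$, we find $w_i$ with $(x_i/x_1,1,w_i)\in P$. For each $J$ containing $1$, choose $z_J$ with $(x_1,y_J,z_J)\in\gamma P$. Then $(x_i,y_J,w_iz_J)\in\gamma P$ for all $i$. So $\psi(x_i,y_J,w_iz_J)$ holds if and only if $i\in J$. Thus the formula $\psi(x,y,wz)$, with parameter variables $(y,z)$, shatters the $N-1$ points $(x_i,w_i)$ with $i\geq2$. Since $\cR_K$ is NIP, $N$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem A]
The group $\Gamma$ is countable. By Theorem \ref{ml}, the assumptions of this section hold whenever (2) does. Now combine Proposition \ref{equiv} with Theorems \ref{nmc}, \ref{core} and \ref{nip}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Put $K=\Q(\tau)$. For (i), let $\gamma$ be as in Theorem A, and take $\tau$ not definable over $\gamma$ in $(\Rb,\exp)$. Then (a) holds by Theorem \ref{bkw}. Moreover $\tau$ is transcendental over $\Q(\log\gamma)$, so the $\log\gamma_i$ stay linearly independent over $K$. Hence $L_\gamma=\R_{>0}^r$, and (3) holds. For (ii), exclude the hypersurfaces $x^\lambda=c$ with $\lambda\in K^r\setminus\{0\}$ and $c>0$ $\emptyset$-definable in $\cR_K$. Then (b) holds, $L_a=\R_{>0}^r$, and $\Gamma$ is dense.
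\end{proof}

\begin{rem}
The results of \cite{H} also cover dense groups $\Gamma$ of infinite rank which are algebraic over $K=\Q(\tau)$, have $d$th powers of finite index for all $d$, and whose divisible hull has the Mann property over $K$. Our proof covers these as well, and does not need the condition on the index. Indeed, assume $\delta_K\geq0$. As in Lemma \ref{strong}(iii), $B_0=\langle\Gamma\rangle$ is strong, so the proof of Theorem \ref{ml} in case (a) works for $X$ definable over $\Gamma$. All $K$-linear relations on $\Gamma$ follow from $\Q$-linear ones. Hence $L\cap\Gamma^n$ is a dense subgroup of the largest $\Q$-torus in $L$, and (2) holds.
\end{rem}

\subsection{Proof of Theorem B}
Let $K\neq\Q$ be any subfield of $\R$, and let $\gamma\in\Gamma^r$ be a maximal multiplicatively independent tuple. We construct finitely generated extensions $K_i$ of $K_0=K$ such that $\cR_{K_i}$ is a reduct of $(\cR_K,\Gamma)$, in the sense of definability. Given $K_i$, let $L_i$ be the smallest $K_i$-torus containing $\gamma$, and let $E_i$ be the closure of $L_i\cap\Gamma^r$. This group is definable in $(\cR_K,\Gamma)$.
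\begin{itemize}
\item If $E_i$ is not connected, stop. By Lemma \ref{closed}(ii), $\Z$ is definable.
\item If $E_i=L_i$, stop and put $K'=K_i$.
\item Otherwise let $K_{i+1}$ be generated by $K_i$ and the field $k$ that Lemma \ref{closed}(i) attaches to $E_i$. Then $L_{i+1}\subseteq E_i\subsetneq L_i$.
\end{itemize}
The dimension of $L_i$ drops at each step, so the construction stops. Replacing $\Gamma$ and $\gamma$ by their $t$th powers leaves each $L_i$ unchanged and replaces $E_i$ by $(E_i)_t$. The latter is connected exactly when $E_i$ is, and then equals $E_i$. So the construction runs in the same way for all $t\neq0$, and the first way of stopping gives (I). If $\Gamma$ is divisible, then each $E_i$ is the closure of a $\Q$-subspace and hence connected, so the first way does not occur.

Suppose that the construction stops with $E_i=L_i$. For every $t\neq0$, the structures $(\cR_K,\Gamma_t)$ and $(\cR_{K'},\Gamma_t)$ have the same definable sets, and $\Gamma_t$ satisfies (3) over $K'$.

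If $K$ is countable, then so are $\Gamma^{K'}$ and the set $C$ of $\emptyset$-definable numbers of $\cR_{K'}$. Condition (b) fails for $\Gamma_t$ only if $g^t\in C$ for some $g\in\Gamma^{K'}\setminus\{1\}$. This excludes countably many $t$, and Theorem A applies to all others.

Finally, assume Schanuel's conjecture. Let $k\subseteq K'$ be any finitely generated field such that $L_i$ is a $k$-torus. Then $k$ satisfies (a), and $\Gamma_t$ satisfies (3) over $k$. By Theorem A, $(\cR_k,\Gamma_t)$ is NIP and has open core $\cR_k$. Each formula of $(\cR_{K'},\Gamma_t)$ involves exponents from only one such $k$. So this structure is NIP and has open core $\cR_{K'}$.\qed

\subsection{Examples}

\begin{exa}
Let $\tau$ be a transcendental number satisfying the Schanuel condition, such as the number in Theorem C. Then $2$ and $3$ are independent over $\Q(\tau)$. For the group $\Gamma$ generated by $\gamma=(2,3,2^\tau,3^\tau)$ we have $L_\gamma=\{(x,y,x^\tau,y^\tau):x,y>0\}$, and (3) holds. So $(\Rb,x^\tau,\Gamma)$ is NIP with open core $(\Rb,x^\tau)$. For the group generated by $2,3,2^\tau$, the elements whose $\tau$th power lies in the group form $2^\Z$. By Lemma \ref{closed}(ii), $\Z$ is then definable.
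\end{exa}

\begin{exa}
By the Gelfond-Schneider theorem, $2$ and $3$ are independent over $\Q(\sqrt2)$. Hence $(\Rb,x^{\sqrt2},2^{t\Z}3^{t\Z})$ is NIP with open core $(\Rb,x^{\sqrt2})$ for all but countably many $t$. Under Schanuel's conjecture, the expansion of $\Rb$ by all real power functions and any divisible group of finite rank is NIP and defines no new open sets.
\end{exa}

\begin{exa}\label{newpower}
Let $\Lambda=2^\Z3^\Z$, let $\mu$ be irrational, and let $\tau$ be transcendental over $\Q(\mu,\log2,\log3)$. Put $\Gamma=\Lambda\cdot\Lambda_\mu\cdot\Lambda_{\tau+\mu\tau^2}$. Taking logarithms and comparing coefficients of powers of $\tau$ gives
\[
\{(x,y)\in\Gamma^2:x^\tau y^{\tau^2}\in\Gamma\}=\{(g,g^\mu):g\in\Lambda\}.
\]
So $(\Rb,x^\tau,\Gamma)$ has the same definable sets as $(\Rb,x^\tau,x^\mu,\Lambda)$. If $\tau$ and $\mu$ are independent in $(\Rb,\exp)$, then by Theorems \ref{bkw} and A the open core is $(\Rb,x^\tau,x^\mu)$. It is o-minimal and strictly larger than $(\Rb,x^\tau)$. If $\mu=\sqrt2$, the structure defines both $x^{\sqrt2}$ and $2^\Z3^\Z$, however generic $\tau$ is. This is why the Schanuel condition for $\tau$ alone does not let us take $t=1$ in Theorem B.
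\end{exa}

\end{document}
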